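\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\PQ}{\mathcal P}
\newcommand{\Rad}{\mathcal R}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Exact Nonuniqueness in the Interior Radon Problem in Higher Dimensions:\\
A Plurisubharmonic Criterion and the Failure of Ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

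\begin{document}
\maketitle

\begin{abstract}
Let $D_0\subseteq D$ be bounded open convex sets in $\R^n$. We ask when some nonzero $u\in C_c^\infty(D)$ has integral zero over every $k$-plane meeting $D_0$. H\"agg proved that for $n=2$ this happens exactly when an ellipse fits between the two sets, and asked whether ellipsoids play the same role for $n\ge3$. We show that the answer is no for every $n\ge4$ and every $k$. For centrally symmetric pairs we give a necessary and sufficient condition in all dimensions, independent of $k$, in which a plurisubharmonic function replaces the quadratic form of the ellipsoid. For such pairs the condition is equivalent to the ellipsoid criterion when $n=3$ and is strictly weaker when $n\ge5$. The sharp threshold for concentric cubes is $1/\sqrt n$.
\end{abstract}

In interior tomography the integrals of a function are known only over the lines or planes that meet a region of interest $D_0$. If the support of the function is known to lie in a larger set $D$, the data may or may not determine it. Radial examples show that they do not when $D_0$ and $D$ are concentric disks \cite[Section~VI.4]{Natterer}. Boman proved that ellipsoids are the only convex bodies whose supporting hyperplanes can carry the Radon transform of a nonzero compactly supported distribution \cite{BomanI,BomanII}, and he conjectured that uniqueness nevertheless fails for every nested convex pair in the plane \cite[Conjecture~1.2]{BomanII}.

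H\"agg \cite[Theorem~1]{Hagg} disproved the conjecture by showing that planar uniqueness fails if and only if $\overline{D_0}\subseteq E\Subset D$ for some ellipse $E$. His proof rests on a Hardy-space model special to the plane. In the last section of \cite{Hagg} he asks whether the same criterion, with ellipsoids, governs the X-ray transform for $n\ge3$. We know of no later work on this question. We answer it for all $n\ge4$, and for symmetric pairs when $n=3$, and we find the criterion that is correct for symmetric pairs in every dimension.

Throughout, $n\ge2$ and $1\le k\le n-1$, and $k$-planes are affine. Functions are complex-valued, the dot product on $\C^N$ is bilinear, $\widehat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$, and $\B$ is the open unit ball of $\R^n$. For $(\omega,p)\in(\R^n\times\R)\setminus\{0\}$ put
\[
 H(\omega,p)=\{x\in\R^n:x\cdot\omega=p\},
\]
which is empty if $\omega=0$. For $|\omega|=1$, $\Rad u(\omega,p)$ is the integral of $u$ over $H(\omega,p)$. As in \cite{Hagg}, $a_K(\omega)$ and $b_K(\omega)$ denote the infimum and supremum of $x\cdot\omega$ over $x\in K$. An \emph{ellipsoid} is a set $E=c+Q^{1/2}\overline\B$ with $Q$ positive definite. The quadratic form
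\begin{equation}\label{eq:FE}
 F_E(\omega,p)=(p-c\cdot\omega)^2-\omega\tp Q\omega
\end{equation}
is positive when $H(\omega,p)$ misses $E$, zero when it is tangent to $E$, and negative otherwise.

By a \emph{plurisubharmonic quadric} on $\C^N$ we mean a plurisubharmonic function $\psi:\C^N\to\R$ such that
\begin{equation}\label{eq:PQ}
 \psi(t\xi)=t^2\psi(\xi)\quad(t\in\R,\ \xi\in\C^N),
 \qquad
 \psi(e^{\pm i\pi/4}\xi)\le0\quad(\xi\in\R^N).
\end{equation}
These functions form a convex cone $\PQ(N)$. It contains $\Real F$ for every quadratic form $F$ with real coefficients. The defining properties are preserved by real linear substitutions and by $\xi\mapsto i\xi$.

\begin{theorem}[Plurisubharmonic criterion]\label{thm:main}
Let $D_0\subseteq D\subset\R^n$ be nonempty bounded open convex sets, and consider the following conditions.
\begin{enumerate}
\item[(i)] Some nonzero $u\in C_c^\infty(D)$ has integral zero over every $k$-plane meeting $D_0$.
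\item[(ii)] Some nonzero $u\in L^1(\R^n)$ with $\supp u\Subset D$ has integral zero over almost every $k$-plane meeting $D_0$.
\item[(iii)] Some $\psi\in\PQ(n+1)$ satisfies, for all real $(\omega,p)\ne0$,
\[
 \psi(\omega,p)<0\ \text{ if }H(\omega,p)\cap D=\varnothing,
 \qquad
 \psi(i\omega,ip)<0\ \text{ if }H(\omega,p)\cap D_0\ne\varnothing.
\]
\item[(iv)] Some ellipsoid $E$ satisfies $\overline{D_0}\subseteq E\Subset D$.
\end{enumerate}
Then \textup{(iv)}$\Rightarrow$\textup{(iii)}$\Rightarrow$\textup{(i)}$\Leftrightarrow$\textup{(ii)}. Call the pair \emph{symmetric} if $D_0$ and $D$ have a common center of symmetry.
\begin{enumerate}
\item[(a)] For symmetric pairs, \textup{(i)}, \textup{(ii)} and \textup{(iii)} are equivalent for all $n$ and $k$.
\item[(b)] For symmetric pairs with $n\le3$, all four conditions are equivalent.
\item[(c)] For every $n\ge4$ there is a pair $D_0\Subset D$ that satisfies \textup{(iii)}, and hence \textup{(i)} for every $k$, but not \textup{(iv)}. For $n=4$, $D$ can be a simplex. For $n\ge5$, the pair can be symmetric with $D$ a cube.
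\end{enumerate}
\end{theorem}

\begin{remark}[The symmetric form]\label{rem:symmetric}
Suppose that both sets are symmetric about $0$. The proof shows that (i) holds if and only if some $\varphi\in\PQ(n)$ satisfies
\[
 \varphi(\omega)<b_D(\omega)^2,\qquad \varphi(i\omega)\le-b_{D_0}(\omega)^2\qquad(\omega\in\Sph^{n-1}).
\]
The solutions of the form $\varphi(z)=\Real(z\tp Qz)$ with $Q$ real correspond to the centered ellipsoids in (iv). Thus the finite-dimensional feasibility problem of \cite[Remark~3]{Hagg} remains convex in higher dimensions, but it has to be posed over a larger cone.
\end{remark}

\begin{remark}[Scope]
For $n=2$ all four conditions are equivalent without symmetry, by H\"agg's theorem; we neither use nor reprove that case. The implication (i)$\Rightarrow$(iv) remains undecided for nonsymmetric pairs in $\R^3$ and for symmetric pairs in $\R^4$.
\end{remark}

For $D=(-1,1)^n$ and $D_0=\delta D$, uniqueness fails precisely when $\delta<1/\sqrt n$ (Corollary~\ref{cor:cubes}). We also obtain a dimension-free quantitative form of Boman's theorem for symmetric bodies (Corollary~\ref{cor:distance}).

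The proof of Theorem~\ref{thm:main} has four parts. For sufficiency, H\"ormander's $L^2$ theory gives an entire function of size about $e^\psi$, and its integrals along rays turn out to be Cauchy transforms of Radon data. For necessity, we take the growth indicator of a Gaussian transform of $u$. In dimension three, Helly's theorem reduces the search for an ellipsoid to seven directions; these lie on a real cubic curve, where the maximum principle applies. The counterexamples come from eleven points of $\R^5$ at which a plurisubharmonic quadric takes values that no quadratic form can take.

The passage between homogeneous plurisubharmonic functions and entire functions goes back to the indicator theorem of Kiselman and Martineau; see \cite{Kiselman,LelongGruman}. The class $\PQ(N)$ was partly suggested by the plurisubharmonic functions that govern the norm of the Hilbert transform \cite{HKV,OY}.

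\section{Sufficiency}

Put $m=n-1-k$. For $u\in C_c^\infty(\R^n)$ and $|\omega|=1$ define
\begin{equation}\label{eq:g}
 g_u(\omega,p)=|\partial_p|^m\Rad u(\omega,p)
 =\frac1{2\pi}\int_\R|\tau|^me^{i\tau p}\,\widehat u(\tau\omega)\,d\tau .
\end{equation}
This bounded continuous function encodes the $k$-plane data.

\begin{lemma}[Reduction to hyperplanes]\label{lem:transfer}
The integrals of $u$ over all $k$-planes through $x$ vanish if and only if $g_u(\omega,x\cdot\omega)=0$ for every $\omega\in\Sph^{n-1}$.
\end{lemma}

\begin{proof}
For a $k$-dimensional subspace $V$, Fourier inversion and polar coordinates in $V^\perp$ give
\[
 \int_{x+V}u=\frac1{(2\pi)^{m+1}}\int_{V^\perp}e^{ix\cdot\xi}\widehat u(\xi)\,d\xi
 =\frac1{2(2\pi)^m}\int_{\Sph^{n-1}\cap V^\perp}g_u(\omega,x\cdot\omega)\,d\omega .
\]
The last integrand is even and continuous in $\omega$. Such a function vanishes if its integrals over all great $m$-spheres do; this is trivial for $m=0$ and is the injectivity of the Funk transform otherwise \cite[Chapter~III]{Helgason}.
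\end{proof}

Let $\rho_\varepsilon$ be a standard mollifier supported in $\varepsilon\B$.

\begin{lemma}[Smoothing]\label{lem:smoothing}
Let $u_0\ne0$ be a distribution with compact support in $D$. Suppose that, whenever $x+\varepsilon\overline\B\subset D_0$, the function $u_0*\rho_\varepsilon$ has integral zero over every $k$-plane through $x$. Then \textup{(i)} holds. In particular, \textup{(ii)} implies \textup{(i)}.
\end{lemma}

\begin{proof}
Translate so that $0\in D_0$, and choose $\lambda>1$ with $\lambda\supp u_0\subset D$. For small $\varepsilon$ one has $\lambda^{-1}D_0+\varepsilon\overline\B\subset D_0$, and $u(x)=(u_0*\rho_\varepsilon)(x/\lambda)$ is nonzero and compactly supported in $D$. This $u$ satisfies (i).

If $u_0$ is as in (ii) and $x+\varepsilon\overline\B\subset D_0$, then
$\int_{x+V}u_0*\rho_\varepsilon=\int\rho_\varepsilon(x-y)\bigl(\int_{y+V}u_0\bigr)dy$
vanishes for almost every $V$, and by continuity for every $V$.
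\end{proof}

We shall use two standard forms of the maximum principle repeatedly.

\begin{lemma}\label{lem:PL}
\begin{enumerate}
\item[(1)] Let $v$ be plurisubharmonic near a closed polydisc in $\C^N$ with radius $r$ and real center. Suppose that $v\le M$ on the polydisc, where $M\ge0$, and that $v\le0$ at its real points. Then $v(z)\le C_NM|\Imag z|/r$ on the concentric polydisc of radius $r/2$.
\item[(2)] Let $v$ be subharmonic in $\{|t|<r,\ \Imag t>0\}$, with $v(t)\le C/|t|$ and with upper limit at most $0$ at each real boundary point $t\ne0$. If $v$ is bounded above on the imaginary axis, then $\limsup_{t\to0}v(t)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varpi$ be the harmonic measure of the semicircle in the upper half of the unit disk, extended by $\varpi(\overline t)=\varpi(t)$. Then $\varpi(t)\le C|\Imag t|$ for $|t|\le1/2$. In (1), normalize to the unit polydisc. The two-constants theorem, applied to one variable at a time, gives $v(z)\le M\sum_j\varpi(z_j)$.

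In (2), apply the Phragm\'en--Lindel\"of theorem to the two quadrants at $0$, where the critical growth is $|t|^{-2}$. It gives $v\le M$ for some $M\ge0$. The maximum principle may then disregard the boundary point $0$, so $v(t)\le M\varpi(t/r)$.
\end{proof}

\begin{proposition}\label{prop:sufficiency}
Condition \textup{(iii)} implies \textup{(i)} for every $k$.
\end{proposition}

\begin{proof}
A translation of the two sets replaces $\psi$ by $\psi(z,p+x_*\cdot z)$, so we may assume that $0\in D_0$. The real unit vectors at which $\psi\ge0$ form a compact set, and all their hyperplanes meet $D$. Hence there is $\theta<1$ such that, with $K=\theta\overline D$,
\begin{equation}\label{eq:outer}
 \psi(\omega,p)<0\qquad\text{whenever }H(\omega,p)\cap K=\varnothing.
\end{equation}
In particular $\psi(0,1)<0$.

\emph{An entire function.}
By H\"ormander's existence theorem \cite[Section~4.4]{Hormander}, there is an entire function $G\not\equiv0$ on $\C^{n+1}$ with $\int|G|^2e^{-2\psi}(1+|\xi|^2)^{-3(n+1)}<\infty$. The mean value inequality gives
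\[
 |G(\xi)|\le C(1+|\xi|)^M\exp\sup\bigl\{\psi(\eta):|\eta-\xi|\le(1+|\xi|)^{-1}\bigr\}.
\]
This has three consequences:
\begin{enumerate}
\item[(G1)] $|G(\xi)|\le Ce^{C|\xi|^2}$ on $\C^{n+1}$;
\item[(G2)] $|G(\xi)|\le C(1+|\xi|)^M$ on $e^{\pm i\pi/4}\R^{n+1}$;
\item[(G3)] if $\psi(\xi_0)<-c<0$, then $|G(t\xi)|\le Ce^{-ct^2}$ for $t\ge0$ and $\xi$ near $\xi_0$.
\end{enumerate}
The first and third follow from homogeneity and upper semicontinuity. For the second, apply Lemma~\ref{lem:PL}(1) to $\psi(e^{\pm i\pi/4}\,\cdot\,)$ with $r=4(1+|\xi|)$ and upper bound $Cr^2$.

Up to a change of constants, these properties survive taking even or odd parts and multiplying by powers of the last coordinate $p$. We may therefore assume that
\begin{equation}\label{eq:parity}
 G(-\xi)=(-1)^{m+1}G(\xi).
\end{equation}
By (G3), the function
\[
 \Phi(z)=\int_0^\infty G(tz,t)\,dt
\]
is holomorphic on the open set $\{z:\psi(z,1)<0\}$, which contains $0$. We may also assume that $\Phi\not\equiv0$ near $0$. Indeed, choose a small $z$ with $G(z,1)\ne0$. The function $t\mapsto G(|t|z,|t|)$ is nonzero and even and has Gaussian decay, so it has a nonzero moment of some even order $2j$. Replace $G$ by $p^{2j}G$.

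\emph{Decay for nonreal $p$.}
Fix $0<c<-\psi(0,1)$. For $p=|p|e^{i\vartheta}$ with $0<|\vartheta|<\pi$, put
\[
 \sigma(p)=|p|^{-1/2}\exp\Bigl(-\frac{i\vartheta}2-\frac{i\pi}4\operatorname{sgn}\vartheta\Bigr).
\]
This function is holomorphic in each half-plane, and $\sigma(p)^2=\mp i/p$ for $\pm\Imag p>0$. We claim that, uniformly for $|\omega|=1$ and $t>0$,
\begin{equation}\label{eq:decay}
 \bigl|G\bigl(t\sigma(p)(\omega,p)\bigr)\bigr|
 \le C(1+t)^M\bigl(|p|+|p|^{-1}\bigr)^Me^{-ct^2|\Imag p|}.
\end{equation}
Since $\sigma(p)(\omega,p)=\pm\sigma(-p)(-\omega,-p)$, it suffices to treat $\Imag p>0$. Fix $t$ and $\omega$, and consider the subharmonic function
\[
 v(p)=\log\bigl|G\bigl(t\sigma(p)(\omega,p)\bigr)\bigr|+ct^2\Imag p
 -M\log\Bigl|\frac{(p+i)^2}p\Bigr|-\log\bigl(C(1+t)^M\bigr),
\]
with $C$ and $M$ from (G2). For real $p\ne0$, the boundary value of $\sigma^2$ is imaginary and $|\sigma(p)(\omega,p)|^2=|(p+i)^2/p|\ge2$, so (G2) gives $v(p)\le0$. By (G1), $v(p)\le C_t(|p|+|p|^{-1})$. On the imaginary axis,
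\[
 \sigma(iy)(\omega,iy)=y^{1/2}(-i\omega/y,1)=y^{-1/2}(-i\omega,y).
\]
Apply (G3) at $(0,1)$ as $y\to\infty$, and at $(-i\omega,0)$ as $y\to0$; the latter is allowed because $H(\omega,0)$ meets $D_0$. It follows that $v(iy)$ is bounded above. Lemma~\ref{lem:PL}(2) at $0$ and at $\infty$, followed by the maximum principle, gives $v\le0$. This proves \eqref{eq:decay}.

\emph{The Cauchy transform.}
Write $I(\xi,\zeta)=\zeta\int_0^\infty G(t\zeta\xi)\,dt$. Suppose that the integrand has Gaussian decay for two values $\zeta_1,\zeta_2$ forming an angle less than $\pi/2$. By (G1) and Phragm\'en--Lindel\"of, $\zeta\mapsto G(\zeta\xi)$ then has Gaussian decay throughout the sector between them, so Cauchy's theorem gives $I(\xi,\zeta_1)=I(\xi,\zeta_2)$.

By \eqref{eq:decay}, the function
\[
 f_\omega(p)=I\bigl((\omega,p),\sigma(p)\bigr)
\]
is holomorphic on $\C\setminus\R$. On bounded sets it is $O(|\Imag p|^{-M'})$ for some $M'$, uniformly in $\omega$. The angle between $\sigma(p)$ and $1/p$ is less than $\pi/4$. Hence, by \eqref{eq:outer} and (G3),
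\begin{equation}\label{eq:f-outer}
 f_\omega(p)=p^{-1}\Phi(\omega/p)
\end{equation}
for $|p|\ge R$, with $R\ge1$ independent of $\omega$, and also near every real point outside $[a_K(\omega),b_K(\omega)]$. So $f_\omega$ extends holomorphically across these points.

For $\pm\Imag p>0$, the angle between $\sigma(p)$ and $\mp i$ is also less than $\pi/4$. Near a point of the interval $J_\omega=(a_{D_0}(\omega),b_{D_0}(\omega))$, condition (iii) and (G3) therefore give $f_\omega(p)=I((\omega,p),\mp i)$. By \eqref{eq:parity},
\begin{equation}\label{eq:f-inner}
 f_\omega(p+i0)=(-1)^mf_\omega(p-i0)\qquad(p\in J_\omega).
\end{equation}

\emph{The witness.}
Let $\Phi=\sum_j\Phi_j$ be the expansion at $0$ in homogeneous polynomials, and put $U=\sum_j(-i)^j\Phi_j/j!$. This is a nonzero entire function of exponential type, and \eqref{eq:f-outer} gives
\[
 U(\tau\omega)=\frac1{2\pi i}\oint e^{-i\tau p}f_\omega(p)\,dp .
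\]
We may assume $K\subset R\B$. Integrating around the rectangle $|\Real p|\le R$, $|\Imag p|\le(1+|\tau|)^{-1}$ shows that $U$ has polynomial growth on $\R^n$. By the Paley--Wiener--Schwartz theorem, $U=\widehat{u_0}$ for a compactly supported distribution $u_0\ne0$.

Let $h_\omega$ be the image of $u_0$ under $x\mapsto x\cdot\omega$. Its moments are the numbers $\Phi_j(\omega)$, so $f_\omega(p)=\langle h_\omega(s),(p-s)^{-1}\rangle$ for nonreal $p$. The Plemelj formulas read
\[
 f_\omega(\cdot+i0)-f_\omega(\cdot-i0)=-2\pi i\,h_\omega,
 \qquad
 f_\omega(\cdot+i0)+f_\omega(\cdot-i0)=2\operatorname{pv}\frac1p*h_\omega .
\]
The first shows that $\supp h_\omega\subseteq[a_K(\omega),b_K(\omega)]$. The support theorem for convex sets \cite[Chapter~I]{Helgason}, applied to the functions $u_0*\rho_\varepsilon$, then gives $\supp u_0\subseteq K$.

By \eqref{eq:f-inner}, $h_\omega$ vanishes on $J_\omega$ if $m$ is even, and its Hilbert transform vanishes there if $m$ is odd. In either case $|\partial_p|^mh_\omega=0$ on $J_\omega$. For $u=u_0*\rho_\varepsilon$ one has $g_u(\omega,\cdot)=(|\partial_p|^mh_\omega)*\Rad\rho_\varepsilon(\omega,\cdot)$, and this vanishes at $x\cdot\omega$ whenever $x+\varepsilon\overline\B\subset D_0$. Lemmas~\ref{lem:transfer} and~\ref{lem:smoothing} give (i).
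\end{proof}

\section{From vanishing integrals to a plurisubharmonic quadric}

When the gap in the data is symmetric, it becomes a decay estimate after integration against a Gaussian.

\begin{proposition}[Necessary quadric]\label{prop:necessity}
Suppose that $D_0$ and $D$ are symmetric about $0$ and that \textup{(i)} holds. Then there are a compact convex set $K=-K\subset D$ and $\varphi\in\PQ(n)$ such that
\begin{equation}\label{eq:sandwich}
 \varphi(y)\le b_K(y)^2,\qquad \varphi(iy)\le-b_{D_0}(y)^2\qquad(y\in\R^n).
\end{equation}
\end{proposition}

\begin{proof}
If $u$ is a witness for (i), then so are $u(-x)$ and, since $D_0$ is open, $\partial_1u$. As in \cite[Lemma~1]{BomanI}, we may therefore take $u$ even. Let $K$ be the convex hull of its support, and define
\[
 \Theta(s)=\frac1{2\sqrt\pi}\int_\R|\tau|^me^{-\tau^2/4+i\tau s}\,d\tau,
 \qquad
 G(z)=\int_{\R^n}u(x)\Theta(ix\cdot z)\,dx .
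\]
Both functions are even and entire. Every even Taylor coefficient of $\Theta$ is nonzero, and $u$ has a nonzero moment of even order. Hence $G\not\equiv0$.

In the part $\tau>0$ of the integral for $\Theta$, move the contour to the segment $[0,2is]$ followed by the ray $2is+[0,\infty)$. The exponent equals $-(2r-r^2)s^2$ at $\tau=2isr$, $0\le r\le1$, and it equals $-s^2-r^2/4$ at $\tau=2is+r$. The part $\tau<0$ is the same integral at $-s$. Therefore
\[
 |\Theta(s)|\le C(1+|s|)^m\max\{1,|e^{-s^2}|\}.
\]
It follows that $|G(z)|\le Ce^{C|z|^2}$ and that, for $y\in\R^n$,
\begin{equation}\label{eq:G-outer}
 |G(y)|\le C(1+|y|)^me^{b_K(y)^2},
 \qquad
 |G(e^{\pm i\pi/4}y)|\le C(1+|y|)^m.
\end{equation}
For $\lambda>0$ and $|\omega|=1$, formula \eqref{eq:g} gives
\[
 G(i\lambda\omega)=\frac1{2\sqrt\pi}\int_\R|\tau|^me^{-\tau^2/4}\widehat u(\lambda\tau\omega)\,d\tau
 =\lambda^{-m}\int_\R g_u(\omega,p)e^{-\lambda^2p^2}\,dp .
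\]
By Lemma~\ref{lem:transfer}, the bounded function $g_u$ vanishes for $|p|<b_{D_0}(\omega)$. Consequently
\begin{equation}\label{eq:G-inner}
 |G(iy)|\le Ce^{-b_{D_0}(y)^2}\qquad(y\in\R^n).
\end{equation}

Let $\varphi$ be the regularized indicator of $G$,
\[
 \varphi(z)=\limsup_{z'\to z}\ \limsup_{t\to\infty}\,t^{-2}\log|G(tz')| .
\]
It is even, positively homogeneous of degree two, and either plurisubharmonic or identically $-\infty$ \cite[Chapter~1]{LelongGruman}. In the second case Hartogs' lemma would make $G$ tend to zero at infinity, which is impossible. Upper semicontinuity and homogeneity now give $\varphi(0)=0$. Thus $\varphi$ is not identically $-\infty$ on any complex line through $0$. Since a ray in $\C$ is not polar, $\varphi$ is finite everywhere.

It remains to see that regularization preserves the bounds. Let $\zeta\in\{1,i,e^{\pm i\pi/4}\}$ and $v_t(z)=t^{-2}\log|G(t\zeta z)|$ for $t\ge1$. These functions are locally uniformly bounded above. By \eqref{eq:G-outer} and \eqref{eq:G-inner}, $v_t\le\beta+o(1)$ locally uniformly on $\R^n$, where $\beta$ is $b_K^2$, $-b_{D_0}^2$ or $0$, respectively. Fix $y\in\R^n$ and $\varepsilon>0$. Since $\beta$ is continuous, Lemma~\ref{lem:PL}(1) on a small polydisc about $y$ gives
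\[
 v_t(z)\le\beta(y)+\varepsilon+C_\varepsilon|\Imag z|
\]
for all large $t$ and all $z$ in a fixed neighborhood of $y$. Hence $\varphi(\zeta y)\le\beta(y)$, which proves \eqref{eq:PQ} and \eqref{eq:sandwich}.
\end{proof}

\section{Real curves produce an ellipsoid}

For $\varphi\in\PQ(n)$, define $\varphi^\flat$ on the complex symmetric matrices of rank at most one by $\varphi^\flat(zz\tp)=\varphi(z)$. This function is upper semicontinuous and positively homogeneous of degree one. By \eqref{eq:PQ}, it is nonpositive on purely imaginary matrices.

If $\Xi(t)$ is a holomorphic family of such matrices, then $\varphi^\flat(\Xi(t))$ is subharmonic. Indeed, near any $t_0$ one can write $\Xi(t_0+\tau^2)=z(\tau)z(\tau)\tp$ with $z$ holomorphic, and an even subharmonic function of $\tau$ is a subharmonic function of $\tau^2$. We apply this first to a line and then to a cubic.

\begin{lemma}[Lines]\label{lem:line}
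Let $\varphi\in\PQ(n)$ and $y_1,\dots,y_N\in\R^n$. If $\mathbb E$ denotes the average over all signs $\epsilon_j=\pm1$, then
\begin{equation}\label{eq:rademacher}
 \mathbb E\,\varphi\Bigl(\sum_j\epsilon_jy_j\Bigr)+\sum_j\varphi(iy_j)\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\varphi(0)=0$, it suffices to prove and then iterate the inequality
\begin{equation}\label{eq:three}
 \varphi(x)\le\tfrac12\varphi(x+y)+\tfrac12\varphi(x-y)+\varphi(iy)\qquad(x,y\in\R^n).
\end{equation}
The matrix function
\[
 \Xi(t)=\frac{(tx+y)(tx+y)\tp}{t(t^2-1)}
\]
has residues $\Xi_{\pm1}=\frac12(x\pm y)(x\pm y)\tp$ at $t=\pm1$ and $\Xi_0=-yy\tp$ at $t=0$. Choose numbers $c_j>\varphi^\flat(\Xi_j)$, and put
\[
 v(t)=\varphi^\flat(i\Xi(t))-\sum_{j=-1}^1c_j\frac{\Imag t}{|t-j|^2}\qquad(\Imag t>0).
\]
The upper limit of $v$ is at most $0$ at infinity and at each real point that is not a pole. At a pole $j$ one has $\limsup_{\eta\downarrow0}\eta\,v(j+i\eta)\le\varphi^\flat(\Xi_j)-c_j<0$, so Lemma~\ref{lem:PL}(2) applies. Hence $v\le0$. At $t=i\eta$ this says
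\[
 \frac{\eta^2}{1+\eta^2}\,\varphi(x-iy/\eta)\le\sum_jc_j\frac{\eta^2}{j^2+\eta^2}.
\]
A segment is not thin at its endpoint \cite[Section~3.8]{Ransford}, so the upper limit of the left side as $\eta\to\infty$ is $\varphi(x)$. Letting $c_j\downarrow\varphi^\flat(\Xi_j)$ gives \eqref{eq:three}.
\end{proof}

\begin{lemma}[Seven points on a cubic]\label{lem:cubic}
Let $\omega_1,\dots,\omega_7\in\R^3$ represent points of a smooth real projective cubic, no six of them on a conic. Let $a_1,\dots,a_7$ be real numbers with $\sum_ja_j\omega_j\omega_j\tp=0$. Then
\[
 \sum_j\varphi\bigl(\sqrt{a_j}\,\omega_j\bigr)\ge0\qquad\text{for every }\varphi\in\PQ(3).
\]
\end{lemma}

\begin{proof}
We may assume that $a\ne0$. Because no six of the points lie on a conic, the relation is unique up to a factor and every $a_j$ is nonzero.

Uniformize the cubic as $\C/\Lambda$, with origin at a real point, so that complex conjugation is $t\mapsto\overline t$ and $1\in\Lambda$. Write $\Lambda\cap i\R=2iT\mathbb Z$ with $T>0$. The real points of the cubic lift to the lines $\Imag t\in T\mathbb Z$.

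On the cubic, the line bundle $\mathcal O(-2)\otimes\mathcal O(\sum_j[\omega_j])$ is real and has degree $-6+7=1$. By Riemann--Roch it has a nonzero real section. Multiply this section by the matrix $zz\tp$ of quadratic monomials in the homogeneous coordinates. The result is a nonconstant symmetric matrix $\Xi(t)$ of elliptic functions, of rank at most one, which is real on the lines $\Imag t\in T\mathbb Z$. Its poles are simple and lie over the points $\omega_j$, with residues $a_j'\omega_j\omega_j\tp$ for some real $a_j'$. These residues have sum zero and are not all zero. After rescaling $\Xi$ we therefore have $a_j'=a_j$.

Suppose that the conclusion fails. Then there is $\kappa>0$ such that the numbers $c_j=\varphi(\sqrt{a_j}\,\omega_j)+2\kappa$ have sum zero. Let $\beta$ be an elliptic function with at most simple poles, all lying over the $\omega_j$, and with residues $c_j$. Averaging with $\overline{\beta(\overline t)}$, we make it real on the lines $\Imag t\in T\mathbb Z$. On the strip $0<\Imag t<T$ define
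\[
 \gamma(t)=i\cosh(\pi t/T),\qquad
 v(t)=\varphi^\flat\bigl(\gamma(t)\Xi(t)\bigr)-\Real\bigl(\gamma(t)\beta(t)\bigr).
\]
Then $v$ is subharmonic, and $v(iT/2)=0$ because $\gamma(iT/2)=0$. Since $\gamma$ is imaginary on both boundary lines, $v$ has upper limit at most $0$ at every boundary point that is not a pole of $\Xi$.

There are infinitely many poles on the boundary. Let $t_*$ be one of them, lying over $\omega_j$, and let $t$ lie on the inner normal at distance $\eta$ from $t_*$. On either boundary line, $\eta\gamma(t)/(t-t_*)\to\cosh(\pi\Real t_*/T)$ as $\eta\downarrow0$. Hence
\[
 \limsup_{\eta\downarrow0}\eta\,v(t)
 \le\bigl(\varphi(\sqrt{a_j}\,\omega_j)-c_j\bigr)\cosh(\pi\Real t_*/T)
 =-2\kappa\cosh(\pi\Real t_*/T).
\]
With $s=e^{\pi t/T}$ and $s_*=e^{\pi t_*/T}\in\R$, put
\[
 P_{t_*}(t)=\frac{(1+s_*^2)\Imag s}{|s-s_*|^2}.
\]
This harmonic function equals $1$ at $iT/2$. It tends to $0$ at the other boundary points and at both ends of the strip, and $\eta P_{t_*}(t)\to(2T/\pi)\cosh(\pi\Real t_*/T)$ along the normal at $t_*$. For any finite set $S$ of boundary poles, Lemma~\ref{lem:PL}(2) now shows that
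\[
 v_S=v+\frac{\pi\kappa}{2T}\sum_{t_*\in S}P_{t_*}
\]
has upper limit at most $0$ at every point of the two boundary lines.

Choose a vertical line $\Real t=x_0$ free of poles, and consider the rectangle $|\Real t-x_0|<L$ in the strip, where $L$ is a large integer. By periodicity, $v\le Ce^{\pi L/T}$ on its vertical sides. These sides have harmonic measure $O(e^{-\pi L/T})$ at $iT/2$. Letting $L\to\infty$, we obtain
\[
 \frac{\pi\kappa}{2T}\,\#S=v_S(iT/2)\le C',
\]
with $C'$ independent of $S$. This is absurd, since $S$ can be arbitrarily large.
\end{proof}

\begin{proposition}[Necessary ellipsoid]\label{prop:ellipsoid}
Let $n\le3$, let $D_0$ and the compact convex set $K$ be symmetric about $0$, and let $\varphi\in\PQ(n)$ satisfy \eqref{eq:sandwich}. Then some ellipsoid $E$ satisfies $\overline{D_0}\subseteq E\subseteq K$.
\end{proposition}

\begin{proof}
It suffices to find a real quadratic form $q$ with $b_{D_0}^2\le q\le b_K^2$. Such a form is positive definite, and $\sqrt q$ is the support function of the required ellipsoid. If $n=2$, regard all the functions as functions of three variables and restrict $q$ at the end. So assume $n=3$. By \eqref{eq:sandwich} and \eqref{eq:rademacher} with $N=1$, we have $b_{D_0}^2\le b_K^2$.

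Outside proper algebraic sets of configurations, nine real points lie on a smooth real cubic and six points lie on no conic. Hence there is a countable dense set $X\subset\Sph^2$ in which any seven points satisfy the hypotheses of Lemma~\ref{lem:cubic}; almost every sequence of independent uniform points will do. For $\omega\in X$ consider the slab
\[
 \{q:b_{D_0}(\omega)^2\le q(\omega)\le b_K(\omega)^2\}
\]
in the six-dimensional space of real quadratic forms.

Take $\omega_1,\dots,\omega_7\in X$. The vectors $(q(\omega_j))_j$ fill a hyperplane $\sum_ja_jy_j=0$ in $\R^7$, where $\sum_ja_j\omega_j\omega_j\tp=0$. If the seven slabs had no common point, this hyperplane would miss the box $\prod_j[b_{D_0}(\omega_j)^2,b_K(\omega_j)^2]$. After possibly changing the sign of $a$, \eqref{eq:sandwich} would give
\[
 \sum_j\varphi\bigl(\sqrt{a_j}\,\omega_j\bigr)
 \le\sum_{a_j>0}a_jb_K(\omega_j)^2+\sum_{a_j<0}a_jb_{D_0}(\omega_j)^2<0,
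\]
contrary to Lemma~\ref{lem:cubic}. Thus any seven slabs meet, and any six have compact intersection. By Helly's theorem some $q$ lies in all of them. Density of $X$ completes the proof.
\end{proof}

\section{Eleven points in five variables}

We now show that in five variables the inequality of Lemma~\ref{lem:cubic} can fail for a relation $\sum_ja_j\omega_j\omega_j\tp=0$. Use coordinates $\xi=(s,t,x_1,x_2,x_3)$ on $\C^5$. Let $e_1,\dots,e_4$ be the vectors $(1,0,\epsilon_1,\epsilon_2,\epsilon_3)$ with $\epsilon_a=\pm1$ and $\epsilon_1\epsilon_2\epsilon_3=1$, where $e_1=(1,0,1,1,1)$. Put
\[
 e_5=(0,1,0,0,0),\quad
 e_{6,7}=(1,1,\pm3,0,0),\quad
 e_{8,9}=(4,1,0,\pm6,0),\quad
 e_{10,11}=(-2,1,0,0,\pm3).
\]
The first five vectors form a basis, and the last six also span. Checking monomials shows that every quadratic form $q$ satisfies
\begin{equation}\label{eq:relation}
 18\sum_{l=1}^5q(e_l)=4q(e_6)+4q(e_7)+q(e_8)+q(e_9)+4q(e_{10})+4q(e_{11}).
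\end{equation}
Let $Z=\bigcup_l\C e_l$. Put $\mu_1=s-t$, $\mu_2=s-4t$, $\mu_3=s+2t$, and define
\begin{gather*}
 A_a=x_bx_c-\mu_ax_a\qquad(\{a,b,c\}=\{1,2,3\}),\\
 R_1=9s^2-x_1^2-4x_2^2-4x_3^2,\qquad
 R_2=9st-x_1^2-x_2^2+2x_3^2,\\
 W=(-R_2,\ R_1,\ A_1,\ A_2,\ -2A_3).
\end{gather*}

\begin{lemma}[The configuration]\label{lem:eleven}
\begin{enumerate}
\item[(1)] $\xi\cdot W(\xi)=0$ for every $\xi\in\C^5$.
\item[(2)] The zero set of $W$ is $Z$, and $dW$ has rank four at every $e_l$.
\item[(3)] A real quadratic form can take arbitrary real values at any ten of the $e_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both $x_1A_1+x_2A_2-2x_3A_3$ and $sR_2-tR_1$ are equal to
\[
 -s(x_1^2+x_2^2-2x_3^2)+t(x_1^2+4x_2^2+4x_3^2).
\]

(2) Substitution shows that $W(e_l)=0$, so the rank at $e_l$ is at most four by homogeneity. Let $W(\xi)=0$ with $\xi\ne0$. We distinguish cases by the number of nonzero $x_a$; the equations $A_a=0$ exclude exactly two.

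If all $x_a$ vanish, then $R_1=0$ gives $\xi\in\C e_5$. At $e_5$, in the chart $t=1$, the differentials $dR_2=9\,ds$ and $dA_a=-\mu_a\,dx_a$ are independent.

If only $x_a$ is nonzero, then $A_a=0$ gives $\mu_a=0$, and $R_2=0$ makes $\xi$ a multiple of $e_{4+2a}$ or $e_{5+2a}$. In the chart $t=1$, the differentials $dA_a=-x_a\,ds$ and $dR_2$ span $ds$ and $dx_a$. The differentials $dA_b$ and $dA_c$ involve only $dx_b$ and $dx_c$. Their determinant is $\mu_b\mu_c-x_a^2$, which equals $-18$, $-18$, $9$ for $a=1,2,3$.

If no $x_a$ vanishes, the equations $A_1=A_2=A_3=0$ give $x_a^2=\mu_b\mu_c$ and $x_1x_2x_3=\mu_1\mu_2\mu_3$. Substituting, we get $R_1=18st$ and $R_2=18t^2$. Thus $t=0$ and $\xi$ is a multiple of one of $e_1,\dots,e_4$. At these points $\det(\partial A_a/\partial x_b)=4$. In the chart $s=1$, the equations $A_a=0$ therefore define a smooth curve with parameter $t$, and $R_1=18t$ has nonzero derivative along it.

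(3) The space of quadratic forms vanishing on $Z$ is invariant under changing the signs of two of the $x_a$. Hence it is the sum of its intersections with the span of $s^2,st,t^2,x_1^2,x_2^2,x_3^2$ and with the three spans of $sx_a,tx_a,x_bx_c$. On the first span, $e_5,e_6,e_8,e_{10}$ impose four independent conditions. On each of the others, $e_1$ and $e_{4+2a}$ impose two. So the space has dimension at most $5$, and evaluation at the eleven vectors has rank at least $10$. Its image is therefore the hyperplane \eqref{eq:relation}, all of whose coefficients are nonzero.
\end{proof}

\begin{proposition}[Inconsistent values]\label{prop:exotic}
There is a continuous $\varphi\in\PQ(5)$ with
\[
 \varphi(e_l)=-1\quad(l\le5),\qquad \varphi(ie_l)=-1\quad(l\ge6).
\]
\end{proposition}

\begin{proof}
Put $c_l=-1$ for $l\le5$ and $c_l=1$ for $l\ge6$. We interpolate these values by finitely many rational functions and glue them by the usual maximum construction, discarding each one near its poles.

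Let $w_j(\xi)=e_j\cdot W(\xi)$ for $j\le5$, and let $w=(w_1,\dots,w_5)$. By Lemma~\ref{lem:eleven}(2), $w$ vanishes only on $Z$, and
\begin{equation}\label{eq:dist}
 \operatorname{dist}(\xi,Z)\le C|w(\xi)|\qquad(|\xi|=1).
\end{equation}
If $\xi=\sum_{j\le5}\lambda_je_j$, then $\sum_j\lambda_jw_j(\xi)=0$ by Lemma~\ref{lem:eleven}(1). Solving for $w_j$ and using \eqref{eq:dist} gives
\begin{equation}\label{eq:second-order}
 |w_j(\xi)|\le C|w(\xi)|^2\qquad\text{for unit vectors $\xi$ near $\C e_j$},\quad j\le5.
\end{equation}

Fix a finite set $\mathcal B$ of real positive definite matrices that spans the symmetric $5\times5$ matrices. For $B\in\mathcal B$ and $w\in\C^5$ write
\[
 B[w]=w\tp Bw,\qquad r_B(w)=\bigl|\Real\sqrt{B[w]}\bigr|.
\]
The function $r_B$ is continuous and plurisubharmonic. Suppose that $w\ne0$ and all $r_B(w)$ vanish. Then all $B[w]$ are real, so $ww\tp$ is real. Thus $w$ is real or purely imaginary, and no $B[w]$ vanishes. By compactness there are $\delta>0$ and $0<\varepsilon\le\delta^2/8$ such that
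\begin{equation}\label{eq:cover}
 \min_{B\in\mathcal B}|B[w]|\le2\varepsilon|w|^2
 \quad\Longrightarrow\quad
 \max_{B\in\mathcal B}r_B(w)\ge\delta|w| .
\end{equation}
From now on $w=w(\xi)$. Since $r_B^2\le|B[w]|$, the open cones $\Omega_B=\{\xi:|B[w]|>\varepsilon|w|^2\}$ cover $\C^5\setminus Z$.

By Lemma~\ref{lem:eleven}(3), for each $j\le5$ there is a real quadratic form $q_j$ with $q_j(e_l)=c_l$ for all $l\ne j$. On $\Omega_B$ define
\[
 f_B=\sum_{j=1}^5\chi_{B,j}\,q_j,\qquad \chi_{B,j}=\frac{w_j\,(Bw)_j}{B[w]} .
\]
The weights $\chi_{B,j}$ are holomorphic and bounded, and their sum is $1$. Fix $l\le11$ and a quadratic form $q$ with $q(e_l)=c_l$. Then
\begin{equation}\label{eq:near-Z}
 |f_B-q|\le C|w|\qquad\text{for unit vectors $\xi\in\Omega_B$ near $\C e_l$}.
\end{equation}
Indeed, $f_B-q=\sum_j\chi_{B,j}(q_j-q)$. For $j\ne l$ the factor $q_j-q$ is $O(|w|)$ by \eqref{eq:dist}. For $j=l$ the factor $\chi_{B,j}$ is $O(|w|)$ by \eqref{eq:second-order}. On the unit sphere away from $Z$, the $f_B$ are bounded and $|w|$ is bounded below. By homogeneity we conclude that
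\[
 |f_B-f_{B'}|\le C_1|w|\qquad\text{on }\Omega_B\cap\Omega_{B'} .
\]

Choose $M>2C_1/\delta$, and set
\[
 \varphi_B=\Real f_B+Mr_B(w),\qquad
 \varphi(\xi)=\max\{\varphi_B(\xi):B\in\mathcal B,\ \xi\in\Omega_B\}\qquad(\xi\notin Z).
\]
Each $\varphi_B$ is continuous and plurisubharmonic on $\Omega_B$. Suppose that $\xi\in\Omega_B$ and $|B[w]|\le2\varepsilon|w|^2$. Then $r_B(w)\le\delta|w|/2$. By \eqref{eq:cover}, some $B'$ has $r_{B'}(w)\ge\delta|w|$, and hence $|B'[w]|\ge8\varepsilon|w|^2$. It follows that
\[
 \varphi_{B'}(\xi)-\varphi_B(\xi)\ge(M\delta/2-C_1)|w|>0 .
\]
So the maximum is attained only by indices with $|B[w]|>2\varepsilon|w|^2$. Near a given $\xi_0\notin Z$, it may therefore be taken over the fixed set of those $B$ for which $|B[w]|>\frac32\varepsilon|w|^2$ at $\xi_0$. Thus $\varphi$ is continuous and plurisubharmonic off $Z$.

Clearly $\varphi(\lambda\xi)=\lambda^2\varphi(\xi)$ for real $\lambda\ne0$. By \eqref{eq:near-Z}, $\varphi$ extends continuously to $\C^5$, with $\varphi(\zeta e_l)=c_l\Real\zeta^2$ for $\zeta\in\C$. The extension is plurisubharmonic because $Z$ is a proper analytic set.

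Finally, let $\xi=e^{\pm i\pi/4}y$ with $y\in\R^5\setminus Z$. Then $w(\xi)=\pm iw(y)$, so every $B[w]$ is negative and every $r_B(w)$ is zero. Also $f_B(\xi)=\pm if_B(y)$ is imaginary. Hence $\varphi(\xi)=0$, and by continuity \eqref{eq:PQ} holds.
\end{proof}

\section{Counterexamples and the main theorem}

\begin{lemma}[Perturbing the ball]\label{lem:perturb}
Let $D_0\subseteq\B\subseteq D$, and let $\chi\in\PQ(n+1)$ be continuous. Suppose that, for $y\in\Sph^{n-1}$,
\[
 \chi(y,1)<0\ \text{ if }y\notin D,\qquad
 \chi(iy,i)<0\ \text{ if }y\in\overline{D_0}.
\]
Then \textup{(iii)} holds.
\end{lemma}

\begin{proof}
Let $F(z,p)=p^2-z\cdot z$ and $\psi=-\Real F+\varepsilon\chi$. On the compact set of real unit vectors $\xi$ with $H(\xi)\cap D=\varnothing$, one has $F\ge0$. Equality means that $H(\xi)$ touches the sphere at a point $y\notin D$; then $\xi$ is a real multiple of $(y,1)$ and $\chi(\xi)<0$. Hence $\psi<0$ on this set for small $\varepsilon>0$. Likewise, on the compact set of real unit vectors with $H(\xi)\cap\overline{D_0}\ne\varnothing$, one has $F\le0$, and $\chi(i\xi)<0$ where $F=0$. So $\psi(i\xi)=F(\xi)+\varepsilon\chi(i\xi)<0$ there for small $\varepsilon$.
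\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (iv) holds, then $\psi=-\Real F_E$, with $F_E$ from \eqref{eq:FE}, satisfies (iii). Proposition~\ref{prop:sufficiency} gives (iii)$\Rightarrow$(i). The implication (i)$\Rightarrow$(ii) is trivial, and its converse is in Lemma~\ref{lem:smoothing}.

For (a) and (b), put the common center at $0$, assume (i), and take $K$ and $\varphi$ from Proposition~\ref{prop:necessity}. Since $b_K<b_D$ on $\Sph^{n-1}$, the function $\psi(z,p)=\varphi(z)-\Real p^2$ satisfies (iii). This proves (a) and Remark~\ref{rem:symmetric}. If $n\le3$, Proposition~\ref{prop:ellipsoid} gives (iv).

For (c), let $\varphi$ be the function of Proposition~\ref{prop:exotic}. First let $n=4$. The form
\[
 R_1+R_2=9s(s+t)-2x_1^2-5x_2^2-2x_3^2
\]
has signature $(1,4)$ and vanishes at every $e_l$. It is positive at $e=e_1+\dots+e_5=(4,1,0,0,0)$, and its polarization is positive at $(e,e_l)$ for $l\le5$. Choose real linear coordinates $(\omega,p)\in\R^4\times\R$ in which this form is $p^2-|\omega|^2$ and $e$ is a positive multiple of $(0,1)$. Then $e_l=p_l(y_l,1)$ with distinct unit vectors $y_l\in\R^4$. Moreover, $p_l>0$ for $l\le5$ and $\sum_{l\le5}p_ly_l=0$. Hence
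\[
 D=\{x\in\R^4:x\cdot y_l<1\text{ for }l\le5\}
\]
is a bounded simplex containing $\B$. Let $D_0$ be the interior of the convex hull of $y_6,\dots,y_{11}$. It is nonempty because $e_6,\dots,e_{11}$ span $\R^5$, and $D_0\Subset D$. The points of the sphere outside $D$ are $y_1,\dots,y_5$, and those in $\overline{D_0}$ are $y_6,\dots,y_{11}$. Lemma~\ref{lem:perturb} with $\chi=\varphi$ gives (iii). An ellipsoid as in (iv) would have $F_E(e_l)>0$ for $l\le5$ and $F_E(e_l)\le0$ for $l\ge6$, which contradicts \eqref{eq:relation}.

Now let $n\ge5$. Identify $\R^5$ with the span of the first five coordinate vectors of $\R^n$, put $y_l=e_l/|e_l|$, and set
\[
 D=\{x\in\R^n:|x\cdot y_l|<1\text{ for }l\le5,\ |x_j|<2\text{ for }j>5\}.
\]
Let $D_0$ be the interior of the convex hull of $\pm y_6,\dots,\pm y_{11}$ and of $\pm\frac12$ times the last $n-5$ coordinate vectors. This is a symmetric pair with $\varnothing\ne D_0\Subset D$. Lemma~\ref{lem:perturb} with $\chi(z,p)=\varphi(z_1,\dots,z_5)$ gives (iii). If $E=c+Q^{1/2}\overline\B$ satisfied (iv), comparison of widths would give $y_l\tp Qy_l<1$ for $l\le5$ and $y_l\tp Qy_l\ge1$ for $l\ge6$. This contradicts \eqref{eq:relation} for $q(\xi)=\xi\tp(Q-I)\xi$. Finally, all four conditions are invariant under linear changes of variables, and one such change turns the parallelepiped $D$ into a cube.
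\end{proof}

\begin{remark}[The failure is not an endpoint effect]
In these examples a witness for (i) has compact support in $D$. It remains a witness when $D$ is replaced by $\theta D$ with $\theta<1$ close to $1$. For the new pair, no ellipsoid lies even between the two closures.
\end{remark}

\section{The cube threshold and earlier results}

Let $D$ be symmetric about $0$, write $\|y\|=b_D(y)$, and suppose that (i) holds for $D_0=\delta D$, where $0<\delta\le1$. Take $\varphi$ and $K$ from Proposition~\ref{prop:necessity}, and choose $\theta<1$ with $K\subseteq\theta\overline D$. Lemma~\ref{lem:line}, applied to $\varphi(z)$ and to $\varphi(iz)$, gives
\begin{equation}\label{eq:type}
 \frac{\delta^2}{\theta^2}\sum_j\|y_j\|^2
 \le\mathbb E\,\Bigl\|\sum_j\epsilon_jy_j\Bigr\|^2
 \le\frac{\theta^2}{\delta^2}\sum_j\|y_j\|^2
 \qquad(y_1,\dots,y_N\in\R^n).
\end{equation}
So the ellipsoid still predicts the right threshold for the classical bodies.

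\begin{corollary}[Concentric cubes and $\ell_r$ balls]\label{cor:cubes}
Let $D$ be the open unit ball of $\ell_r^n$, where $1\le r\le\infty$, and let $D_0=\delta D$ with $0<\delta\le1$. For every $k$, condition \textup{(i)} holds if and only if
\[
 \delta<n^{-|1/2-1/r|}.
\]
In particular, the threshold for concentric cubes is $1/\sqrt n$.
\end{corollary}

\begin{proof}
The right side is the ratio of the inradius of $D$ to its circumradius. Below it, a Euclidean ball satisfies (iv). Conversely, $\|\cdot\|$ is the norm dual to that of $\ell_r^n$. For the $n$ coordinate vectors, \eqref{eq:type} becomes $\delta/\theta\le n^{1/2-1/r}\le\theta/\delta$, and $\theta<1$.
\end{proof}

For $n=2$ and $r=\infty$ this is the square threshold of \cite{Hagg}. For a general symmetric body, the threshold is controlled by the distance to an ellipsoid, with no dependence on the dimension.

\begin{corollary}[Distance to an ellipsoid]\label{cor:distance}
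Let $D$ be symmetric about $0$, and let $d$ be its Banach--Mazur distance to $\B$. Let $\delta_*$ be the supremum of those $\delta\le1$ for which \textup{(i)} holds with $D_0=\delta D$. Then $\delta_*$ does not depend on $k$, and
\[
 d^{-1}\le\delta_*\le d^{-1/2}.
\]
If $n\le3$, then $\delta_*=d^{-1}$.
\end{corollary}

\begin{proof}
For a symmetric pair, an ellipsoid $E$ in (iv) may be replaced by the centered ellipsoid $\frac12(E-E)$. So (iv) holds exactly when $\delta<d^{-1}$, and Theorem~\ref{thm:main} gives everything except the upper bound. By \eqref{eq:type}, the type~2 and cotype~2 constants of $(\R^n,\|\cdot\|)$ are at most $1/\delta$. Kwapie\'n's theorem \cite{Kwapien} bounds the distance from a normed space to Euclidean space by the product of these two constants. This distance is unchanged by duality, so $d\le\delta^{-2}$.
\end{proof}

\begin{remark}[Relation to Boman's theorem]
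Let $D=-D$, and suppose that a nonzero distribution supported in $\overline D$ has its Radon transform supported on the supporting hyperplanes of $D$. Smoothing and dilation give (i), with $k=n-1$, for every $\delta<1$. By Corollary~\ref{cor:distance}, $d=1$, so $\overline D$ is an ellipsoid. This is \cite[Theorem~1]{BomanI}, and the bound $d\le\delta^{-2}$ is a stability estimate for it.
\end{remark}

\section{Further questions}

Does (i) imply (iv) for nonsymmetric pairs in $\R^3$, or for symmetric pairs in $\R^4$? Both cases involve quadratic forms in four variables, so Helly's theorem leads to configurations of up to eleven points of projective $3$-space. An elliptic quartic curve passes through only eight general points, so the proof of Lemma~\ref{lem:cubic} does not carry over. We have not found a counterpart of Lemma~\ref{lem:eleven} in four variables either.

For nonsymmetric pairs with $n\ge3$, we have proved only that (iii) is sufficient. An exact criterion for such pairs is still missing, and we do not know whether (i) is then independent of $k$.

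Finally, how far can $\delta_*$ exceed $d^{-1}$ in Corollary~\ref{cor:distance}? In particular, is $d\,\delta_*$ bounded by a constant independent of the dimension?

\begin{thebibliography}{99}

\bibitem{BomanI}
J.~Boman, \emph{A hypersurface containing the support of a Radon transform must be an ellipsoid. I: The symmetric case}, J. Geom. Anal. \textbf{31} (2021); arXiv:1910.01725.

\bibitem{BomanII}
J.~Boman, \emph{A hypersurface containing the support of a Radon transform must be an ellipsoid. II: The general case}, J. Inverse Ill-Posed Probl. \textbf{29} (2021).

\bibitem{Hagg}
C.~H\"agg, \emph{An ellipse criterion for exact nonuniqueness in the planar interior Radon problem}, arXiv:2608.29442 (2026).

\bibitem{Helgason}
S.~Helgason, \emph{The Radon Transform}, 2nd ed., Birkh\"auser, 1999.

\bibitem{HKV}
B.~Hollenbeck, N.~J.~Kalton and I.~E.~Verbitsky, \emph{Best constants for some operators associated with the Fourier and Hilbert transforms}, Studia Math. \textbf{157} (2003), 237--278.

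\bibitem{Hormander}
L.~H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{Kiselman}
C.~O.~Kiselman, \emph{On entire functions of exponential type and indicators of analytic functionals}, Acta Math. \textbf{117} (1967), 1--35.

\bibitem{Kwapien}
S.~Kwapie\'n, \emph{Isomorphic characterizations of inner product spaces by orthogonal series with vector valued coefficients}, Studia Math. \textbf{44} (1972), 583--595.

\bibitem{LelongGruman}
P.~Lelong and L.~Gruman, \emph{Entire Functions of Several Complex Variables}, Springer, 1986.

\bibitem{Natterer}
F.~Natterer, \emph{The Mathematics of Computerized Tomography}, Teubner and Wiley, 1986.

\bibitem{OY}
A.~Os\k{e}kowski and I.~Yaroslavtsev, \emph{The Hilbert transform and orthogonal martingales in Banach spaces}, arXiv:1805.03948.

\bibitem{Ransford}
T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

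\end{thebibliography}

\end{document}
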